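\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\step}{\medskip\noindent$\bullet$ }

\begin{document}
\title{A linearizing hodograph transformation and global solutions\\ for the Camassa-Holm hierarchy in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Est\'evez and Prada mapped the $n$-th member of the Camassa-Holm hierarchy in $2+1$ dimensions to $n$ coupled Calogero-Bogoyavlenskii-Schiff equations, by transformations that are undefined for peakons. We give an invertible transformation that linearizes every member and applies both to positive peakons and to non-negative integrable densities. It yields uniqueness of regular solutions and a bound on their lifespan, which is exact for multipeakons. For a class of initial data that contains smooth profiles, as well as all positive multipeakons of bounded mass that are analytic in $y$, the inverse transformation gives a single-valued weak solution for all time. When an eigenvalue of a multipeakon overturns, new peakons enter in pairs from $x=\pm\infty$.
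\end{abstract}

\section{Introduction}

The peakons of the Camassa-Holm equation \cite{ch} are well understood through inverse spectral theory. Beals, Sattinger and Szmigielski \cite{bss} found the multipeakons in closed form. Eckhardt and Teschl \cite{et} solved the inverse problem for any finite positive measure, and Eckhardt \cite{e16} proved that the associated coupling problem for entire functions has a unique solution.

Less is known in $2+1$ dimensions. An extension of the equation was proposed in \cite{cgp} and linked to the CBS (Calogero-Bogoyavlenskii-Schiff) equation by Hone \cite{h}. Est\'evez and Prada \cite{ep} introduced a whole hierarchy, CHH(2+1). They transformed its $n$-th member into $n$ coupled CBS equations in $n+2$ variables and derived a non-isospectral Lax pair. This link was developed in \cite{es,aes}. The target system is still nonlinear, and \cite{ep} leaves the inversion for solutions to future work. The transformation also uses the square root of the field, which excludes peakons.

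Peakons of the first member were studied directly in \cite{ep2,iv,xq}. The work closest to ours is that of Ivanov \cite{iv}. He wrote down the $N$-peakon system for $n=1$ and gave its solutions under the assumption that the eigenvalues are constant. Without that assumption the eigenvalues obey a Riemann wave equation and in general become multivalued, as for the breaking solitons of the CBS equation \cite{cal,bog}. We know of no earlier solution of the Cauchy problem for CHH(2+1) with non-constant eigenvalues, and of no single-valued continuation beyond breaking.

In section 2 we linearize CHH(2+1), for every $n$, by a spectral transformation followed by a hodograph transformation (Theorem 1). In section 3 we invert both and obtain global weak solutions (Theorem 2). The idea is to use all the branches of an overturned eigenvalue as eigenvalues of one measure, with alternating signs for their coupling constants. A comparison with earlier results closes that section.

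Section 4 contains the conclusions, and the appendix gives examples.

\section{CHH(2+1) for measures and its linearization}

\step Let $\partial=\partial/\partial x$, $J_0=\partial^3-\partial$ and $J_1=U\partial+\partial U$. The $n$-th member of CHH(2+1) is
\begin{equation}
U_y=J_0V_1,\qquad J_0V_{j+1}=J_1V_j\quad(j=1,\dots,n-1),\qquad U_t=J_1V_n, \label{2.1}
\end{equation}
and its Lax pair \cite{ep} is
\begin{equation}
\phi_{xx}=\Big(\frac14+\frac\lambda2U\Big)\phi,\qquad
\phi_t=\lambda^{-n}\phi_y+A\phi_x-\frac{A_x}2\phi,\qquad A=\sum_{j=1}^n\lambda^{j-n}V_j. \label{2.2}
\end{equation}
We put $z=-\lambda/2$ and $c(z)=\lambda^{-n}=(-2z)^{-n}$. A dot denotes $\partial/\partial z$, and a prime on a function of $x$ denotes $\partial$.

\step Let $\M$ be the set of non-zero finite positive measures on the $x$-axis. An $N$-peakon is an element of $\M$ supported at $N$ points. Let $\V$ be the Banach space of bounded Lipschitz functions that have limits at $\pm\infty$ and whose derivative has one-sided limits everywhere, with norm $\sup|V|+\sup|V'|$. For $U\in\M$ and $V\in\V$ we set
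\begin{equation}
J_1V=(UV)'+\langle V'\rangle U, \label{2.3}
\end{equation}
where $\langle\cdot\rangle$ is the mean of the two one-sided limits. This is the usual convention for peakons \cite{bss}. Both $J_0$ and $J_1$ are continuous from $\V$ into distributions.

We fix the constants of integration in (\ref{2.1}) by requiring $V_j\in\V_0$, where
$$\V_0=\{V\in\V:\ V(+\infty)+V(-\infty)=0\}.$$
The operator $J_0$ is injective on $\V_0$, and
\begin{equation}
U=J_0m,\qquad m(x)=-\frac12\int\mathrm{sgn}(x-s)\big(1-e^{-|x-s|}\big)U(ds). \label{2.4}
\end{equation}

\step Suppose that $f''=qf+h$ and $g''=qg$, with $q=\frac14-zU$. Then $(fg)''=2qfg+hg+2f'g'$ and $(f'g')'=q\langle(fg)'\rangle+h\langle g'\rangle$. Hence
\begin{equation}
(J_0-\lambda J_1)(fg)=(hg)'+2h\langle g'\rangle. \label{2.5}
\end{equation}

\subsection{Spectral data}

We quote three results on the equation $\phi''=(\frac14-zU)\phi$ with $U\in\M$.

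\medskip
\noindent{\bf(S1)} \cite[sections 3 and 4]{et}. There are solutions $\phi_\pm=e^{\mp x/2}\Phi_\pm$ given by the Volterra equations
\begin{equation}
\Phi_\pm(z,x)=1-z\int_{\pm(s-x)>0}\big(1-e^{-|x-s|}\big)\Phi_\pm(z,s)\,U(ds). \label{2.6}
\end{equation}
As functions of $z$, both $\phi_\pm$ and their left derivatives $\phi_\pm'$ are canonical products of genus zero with real zeros. The Wronskian is
\begin{equation}
W=\phi_+\phi_-'-\phi_+'\phi_-=\prod_k\Big(1-\frac z{z_k}\Big),\qquad 0<z_1<z_2<\dots,\qquad\sum_k\frac1{z_k}=U(\R). \label{2.7}
\end{equation}
At an eigenvalue $z_k$ one has $-\dot W=\int\phi_+\phi_-\,U(dx)$. Therefore
\begin{equation}
\phi_-(z_k,x)=C_k\phi_+(z_k,x),\qquad C_k=(-1)^{k-1}e^{\theta_k},\qquad\theta_k\in\R. \label{2.8}
\end{equation}

\noindent{\bf(S2)} \cite{et,e14}. The map $U\mapsto(z_k,\theta_k)_k$ is a bijection from $\M$ onto the non-empty finite or infinite sequences with $0<z_1<z_2<\dots$, $\sum1/z_k<\infty$ and $\theta_k\in\R$. (These papers use the equivalent norming constants $e^{\theta_k}|\dot W(z_k)|$.) Sequences of length $N<\infty$ correspond to $N$-peakons, whose masses and positions are analytic functions of the data \cite{bss}.

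\medskip
\noindent{\bf(S3)} \cite{e16}. For fixed $x$, $(\Phi_-,\Phi_+)$ is the only pair of real entire functions of exponential type zero such that
\begin{equation}
\Phi_\pm(0)=1,\qquad\Phi_-(z_k)=C_ke^{-x}\Phi_+(z_k),\qquad
\mathrm{Im}\,\frac{z\Phi_-\Phi_+}W\ge0\quad\text{for }\mathrm{Im}\,z>0. \label{2.9}
\end{equation}
Moreover,
\begin{equation}
|\Phi_\pm(z,x)|\le\prod_k(1+|z|/z_k). \label{2.10}
\end{equation}

\step By (\ref{2.6}), the $\Phi_\pm$ are entire functions with values in $\V$, and their norms are bounded in terms of $|z|$ and $U(\R)$. Their $x$-derivatives vanish at infinity, so $\Phi_\pm\to1$ at $\pm\infty$ and $\Phi_\pm\to W$ at $\mp\infty$. Also $2m=\dot\Phi_-(0)-\dot\Phi_+(0)$. Define
\begin{equation}
F_k=-\frac{\phi_+\phi_-}{\dot W}\bigg|_{z_k},\qquad
E_k=-\frac{\phi_+\dot\phi_--\phi_-\dot\phi_+}{\dot W}\bigg|_{z_k}. \label{2.11}
\end{equation}
At $\pm\infty$ we have $F_k\to0$ and $E_k\to\mp1$, so these are linearly independent elements of $\V_0$.

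At $z_k$ the function $\dot\phi_--C_k\dot\phi_+$ solves the spectral equation, and its Wronskian with $\phi_+$ is $\dot W$. Thus $F_k=\psi_k^2$ and $E_k=\psi_k\chi_k$, where $\psi_k$ is the eigenfunction normalized in $L^2(U)$ and $\chi_k$ is a second solution with $\psi_k\chi_k'-\psi_k'\chi_k=-1$. With $\lambda_k=-2z_k$, (\ref{2.5}) gives
\begin{equation}
J_0F_k=\lambda_kJ_1F_k,\qquad J_0E_k=\lambda_kJ_1E_k. \label{2.12}
\end{equation}

\subsection{First transformation: spectral variables}

We call a family $U(\cdot,y,t)\in\M$ \emph{regular} in either of two cases: it is a $C^1$ map into $L^1(\R)$, or it is an $N$-peakon with fixed $N$ and $C^1$ masses and positions. Since the zeros of $W$ are simple, $z_k$ and $\theta_k$ are then $C^1$. A \emph{regular solution} is a regular family that satisfies (\ref{2.1}) at each $(y,t)$, with $V_j\in\V_0$.

\step Let $\delta$ stand for $\partial_y$ or $\partial_t$. For a regular family, and for $x$ away from any peaks, put
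\begin{equation}
Y^\delta=\frac{\phi_+\delta\phi_--\phi_-\delta\phi_+}W=2z\,\delta m+O(z^2). \label{2.13}
\end{equation}
We differentiate (\ref{2.8}) and multiply by $\phi_+$. The result shows that, near $z_k$,
\begin{equation}
Y^\delta=\frac{r_k^\delta}{z_k-z}+O(1),\qquad r_k^\delta=F_k\,\delta\theta_k-E_k\,\delta z_k. \label{2.14}
\end{equation}

\step We claim that $Y^\delta$ is analytic near $z=0$ with values in $\V_0$, and that
\begin{equation}
(J_0-\lambda J_1)Y^\delta=-\lambda\,\delta U. \label{2.15}
\end{equation}
In the $L^1$ case, the Volterra operator in (\ref{2.6}) depends linearly and continuously on $U$. So $\Phi_\pm$ is $C^1$ with values in $\V$, and $Y^\delta\to\pm\delta W/W$ at $\pm\infty$. Apply (\ref{2.5}) with $f=\delta\phi_\mp$, $g=\phi_\pm$, $h=-z\phi_\mp\delta U$, and subtract. The terms $(hg)'$ cancel and $2zW\delta U$ remains, which proves (\ref{2.15}).

For an $N$-peakon, $\phi_-$ and $\phi_+$ are polynomials in $z$ whose degrees are the numbers of peaks to the left and right of $x$. So $Y^\delta$ is rational, bounded at infinity and zero at $z=0$. By (\ref{2.13}) and (\ref{2.14}),
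\begin{equation}
Y^\delta=\sum_{k=1}^N\frac{z\,r_k^\delta}{z_k(z_k-z)},\qquad\delta m=\sum_{k=1}^N\frac{r_k^\delta}{2z_k^2}. \label{2.16}
\end{equation}
These formulas extend to all $x$ by continuity. By (\ref{2.12}), $(J_0-\lambda J_1)r_k^\delta=(1-z/z_k)J_0r_k^\delta$, and (\ref{2.15}) follows again.

\step Write $Y^\delta=-\sum_{j\ge1}\lambda^jY_j^\delta$. Then (\ref{2.15}) reads $J_0Y_1^\delta=\delta U$ and $J_0Y_{j+1}^\delta=J_1Y_j^\delta$. For a regular solution, the injectivity of $J_0$ gives first $Y_j^y=V_j$ for $j\le n$, and then $Y_j^t=Y_{n+j}^y$ for all $j$. Hence
\begin{equation}
Y^t=\lambda^{-n}Y^y+A. \label{2.17}
\end{equation}
Both sides are meromorphic in $z$, and their residues give $r_k^t=c(z_k)r_k^y$. Since $F_k$ and $E_k$ are independent,
\begin{equation}
(z_k)_t=c(z_k)(z_k)_y,\qquad(\theta_k)_t=c(z_k)(\theta_k)_y. \label{2.18}
\end{equation}

The first of these equations holds for any constants of integration. Suppose $V_j\in\V$ and $V_j(+\infty)+V_j(-\infty)=2\kappa_j$. The function $G=\phi_+\phi_-/W$ is annihilated by $J_0-\lambda J_1$ and tends to $1$ at $\pm\infty$. The argument above therefore applies with $Y^y-G\sum_{j\le n}\kappa_j\lambda^j$ in place of $Y^y$. The residue of $G$ is $-F_k$, so only the equation for $\theta_k$ changes.

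\subsection{Second transformation: hodograph}

Where $(z_k)_y\ne0$ we can take $z=z_k$ as an independent variable and regard $y$ and $\theta_k$ as functions of $(z,t)$. Then (\ref{2.18}) becomes linear:
\begin{equation}
y_t=-(-2z)^{-n},\qquad(\theta_k)_t=0. \label{2.19}
\end{equation}
The solution can be written without any condition on $(z_k)_y$. Let $a_k(y)$ and $b_k(y)$ be the values of $z_k$ and $\theta_k$ at $t=0$, and let $c_k=c(a_k)$. Both $z_k$ and $\theta_k$ are constant along the curves $dy/dt=-c(z_k)$. These curves are therefore straight lines, and they foliate any strip $\R\times[0,T)$ on which the solution is regular. Thus
\begin{equation}
y=\eta-t\,c_k(\eta),\qquad z_k=a_k(\eta),\qquad\theta_k=b_k(\eta). \label{2.20}
\end{equation}
Differentiation in $\eta$ gives $(1-tc_k')(z_k)_y=a_k'$. If $tc_k'(\eta)=1$, this forces $a_k'(\eta)=0$ and hence $c_k'(\eta)=0$, a contradiction. So $T$ cannot exceed
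\begin{equation}
T_*=\Big(\sup_{k,\eta}\,\max\{c_k'(\eta),0\}\Big)^{-1}\in[0,\infty]. \label{2.21}
\end{equation}

\subsection{Summary of the linearization}

We have proved the following.

\begin{theorem}
For every $n\ge1$, the map $U\mapsto(z_k,\theta_k)$ takes a regular solution of (\ref{2.1}) on $y\in\R$, $0\le t<T$, to a solution of the decoupled systems (\ref{2.18}). Their hodograph form is the linear system (\ref{2.19}). The solution is uniquely determined by its initial value through (\ref{2.20}) and (S2), and $T\le T_*$. The bound $T\le T_*$ also holds for arbitrary $V_j\in\V$.
\end{theorem}

\section{Global solutions of CHH(2+1)}

Let $U_0(\cdot,y)\in\M$ have bounded mass and the same number $N\le\infty$ of eigenvalues for all $y$. By (\ref{2.7}), the $a_k$ are bounded away from zero, so the $c_k$ are uniformly bounded. We call $U_0$ \emph{admissible} if, in addition, the $a_k$ and $b_k$ are $C^\infty$ and satisfy two conditions.

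\medskip
\noindent{\bf(A1)} There is no point at which $c_k'\ne0$ while all higher derivatives of $c_k$ vanish.

\medskip
\noindent{\bf(A2)} If $N=\infty$, then on each compact interval there are $C$ and $\varepsilon\in(0,1)$ such that, for all $k$,
\begin{equation}
|a_k'|\le Ca_k,\qquad|b_k'|\le Ca_k^{1-\varepsilon},\qquad a_{k+1}-a_k\ge a_k^\varepsilon/C. \label{3.1}
\end{equation}

Condition (A1) holds if $a_k$ is analytic, because a bounded affine function is constant. Hence every $N$-peakon of bounded mass with analytic masses and positions is admissible. Examples with $N=\infty$ are given in the appendix.

\subsection{Inverse transformation}

By a \emph{root} at $(y,t)\in\R^2$ we mean a pair $(k,\eta)$ such that
\begin{equation}
\eta-t\,c_k(\eta)-y=0. \label{3.2}
\end{equation}
By (A1), every root has finite multiplicity. Each $k$ has at least one root of odd multiplicity, since $c_k$ is bounded. Different roots give different values of $a_k(\eta)$: the value $z$ determines $\eta=y+tc(z)$, and then $k$.

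\medskip
\noindent{\bf Definition.} \emph{$U(\cdot,y,t)$ is the measure given by (S2) whose spectral data are the pairs $(a_k(\eta),b_k(\eta))$, taken over all roots of odd multiplicity and arranged by increasing eigenvalue.}
\medskip

The signs in (\ref{2.8}) thus alternate along the rearranged sequence. We write $U^K$ and $m^K$ when only the roots with $k\le K$ are used. The \emph{caustic} $\Gamma$ is the set of points $(y,t)$ that have a multiple root.

Fix a compact rectangle $\Omega$ in the $(y,t)$-plane. All its roots have $\eta$ in one compact interval $I$. From now on, constants may depend on $\Omega$ and $U_0$, but not on $K$ or on $(y,t)\in\Omega$.

\step We first check that (S2) applies. By Rolle's theorem and compactness, the number of roots with a given $k$ is bounded on $\Omega$. This settles the case $N<\infty$.

If $N=\infty$, then $a_k\to\infty$ and $c_k'=-nc_ka_k'/a_k\to0$ uniformly on $I$. So there is $k_0$ such that each $k>k_0$ has $|tc_k'|\le\frac12$ and exactly one root. Let $z=a_k(\eta)$ and $\tilde z=a_{k+1}(\tilde\eta)$ come from two such roots. Put $\Delta=\log(\tilde z/z)$ and $\Delta_0=\log(a_{k+1}(\eta)/z)>0$. For large $k_0$,
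$$|\Delta-\Delta_0|\le C|\tilde\eta-\eta|=C|t|\,|c(\tilde z)-c(z)|\le\tfrac12|\Delta|,$$
because $|dc/d\log z|=n|c|$ is small. Hence $\Delta\ge\frac23\Delta_0$, and $\tilde z-z\ge\frac23z\log(1+z^{\varepsilon-1}/C)$.

Consequently there is $r_0\ge1$ such that the number of eigenvalues below $r_0$ is bounded, and consecutive eigenvalues satisfy
\begin{equation}
\tilde z-z\ge z^\varepsilon/C\qquad(z\ge r_0). \label{3.3}
\end{equation}
The reciprocals of the eigenvalues above $r$ therefore have sum at most $Cr^{-\varepsilon}$. So $U$ is well defined, its mass is bounded on $\Omega$, and the products (\ref{2.10}) have a common majorant of exponential type zero.

\step The set $\Gamma\cap\Omega$ is closed and involves only finitely many $k$. For fixed $t$, multiple roots are critical points of $\eta-tc_k(\eta)$. For fixed $y$, they are critical points of $(\eta-y)/c_k(\eta)$. In both cases they have finite order, so they are isolated. Thus $\Gamma\cap\Omega$ meets each line $t=\mathrm{const}$ or $y=\mathrm{const}$ in a finite set, and has measure zero.

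\step Let $(k,\eta_*)$ be a root at $(y_*,t_*)$, and let $z_*=a_k(\eta_*)$. For nearby $(y,t)$, the roots close to $(k,\eta_*)$ give a \emph{cluster} of $\mu\ge0$ consecutive eigenvalues near $z_*$. All other eigenvalues stay away from $z_*$. Counting the sign changes of (\ref{3.2}) shows that $\mu$ has the same parity as the multiplicity of $\eta_*$.

If $\eta_*$ is simple, then $\mu=1$. If it is multiple, then $t_*c_k'(\eta_*)=1$, so $a_k'(\eta_*)\ne0$ and the hodograph variable $z$ is available. All members of the cluster then satisfy $\theta=\Theta(z)$ for a single smooth function $\Theta=b_k\circ a_k^{-1}$.

\subsection{Continuity across the caustic}

We show that if $(y_i,t_i)\to(y_*,t_*)$ and $K_i\to K\le N$, then
\begin{equation}
m^{K_i}(x,y_i,t_i)\to m^K(x,y_*,t_*)\qquad\text{for every }x. \label{3.4}
\end{equation}
By (\ref{2.10}), any subsequence has a further subsequence along which the $\Phi_\pm$ converge locally uniformly in $z$. The limits $\Phi_\pm^*$ are real entire functions of exponential type zero. We may assume that the size $\mu$ of each cluster is constant. Let
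$$D(z)=\prod(1-z/z_*)^{\lfloor\mu/2\rfloor},$$
where the product runs over the finitely many multiple roots. The Wronskians converge to $D^2W$, where $W$ is the Wronskian of $U^K(\cdot,y_*,t_*)$.

Consider the cluster of a multiple root. Since the signs in (\ref{2.8}) alternate, one of the two functions
$$\Phi_--e^{\Theta-x}\Phi_+,\qquad\Phi_-+e^{\Theta-x}\Phi_+$$
vanishes at $\lceil\mu/2\rceil$ members of the cluster, and the other at the remaining $\lfloor\mu/2\rfloor$. By Rolle's theorem, their limits vanish at $z_*$ at least to these orders. Hence both $\Phi_\pm^*/D$ are entire.

If $\mu$ is odd, one zero remains after the division. It gives the coupling condition at $z_*$, with the sign of the lowest member of the cluster. This is the sign required by (\ref{2.8}) for the limiting data, because each lower cluster has lost an even number of members. At simple roots the coupling condition passes to the limit directly, with the same count of signs.

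The other two conditions in (\ref{2.9}) survive the limit and the cancellation of $D^2$. By (S3), the $\Phi_\pm^*/D$ are therefore the functions $\Phi_\pm$ of $U^K(\cdot,y_*,t_*)$. The common factor $D$ does not affect $\dot\Phi_-(0)-\dot\Phi_+(0)=2m$, so (\ref{3.4}) follows.

Off $\Gamma$ we have $D=1$, so there the functions (\ref{2.11}) converge as well. Finally, (\ref{2.4}), (\ref{3.4}) and the bound on the mass show that $U$ is vaguely continuous in $(y,t)$.

\subsection{The fields $V_j$ and their bounds}

For $(y,t)\notin\Gamma$ and a root $(k,\eta)$, let $F$ and $E$ be the functions (\ref{2.11}) of $U(\cdot,y,t)$ at the eigenvalue $z=a_k(\eta)$. For $j=1,\dots,n+1$ define
\begin{equation}
V_j=\sum_{(k,\eta)}\frac{(-2z)^{1-j}}{1-tc_k'(\eta)}\,R_{k,\eta},\qquad
R_{k,\eta}=\frac{b_k'(\eta)F-a_k'(\eta)E}{2z^2}. \label{3.5}
\end{equation}
Define $V_j^K$ from $U^K$ in the same way. Two estimates are needed, because $\dot W$ in (\ref{2.11}) tends to zero at the caustic and the sum may be infinite.

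\step \emph{Colliding eigenvalues.} We claim that, for fixed $k$ and $L$,
\begin{equation}
|R_{k,\eta}|+|R_{k,\eta}'|\le C_{k,L}\qquad(|x|\le L). \label{3.6}
\end{equation}
By compactness it suffices to work near one root $(k,\eta_*)$ at one point of $\Omega$. Let $\zeta_1,\dots,\zeta_\mu$ be the cluster, labelled so that $\zeta_1=a_k(\eta)$. The other eigenvalues stay away and the mass is bounded, so (\ref{2.7}) gives
$$|\dot W(\zeta_1)|\ge C^{-1}\prod_{l>1}|\zeta_1-\zeta_l|.$$
If $\eta_*$ is simple, this proves (\ref{3.6}). Otherwise put $H=\phi_-^2-e^{2\Theta}\phi_+^2$, which vanishes at each $\zeta_l$ for every $x$. From (\ref{2.8}), (\ref{2.11}) and $b_k'=\dot\Theta a_k'$ we obtain
\begin{equation}
b_k'F-a_k'E=\pm\frac{a_k'\,e^{-\Theta(\zeta_1)}}2\,\frac{\dot H(\zeta_1)}{\dot W(\zeta_1)}. \label{3.7}
\end{equation}
The mean value theorem for divided differences gives
$$\dot H(\zeta_1)=\frac{\partial_z^\mu H(\xi)}{\mu!}\prod_{l>1}(\zeta_1-\zeta_l)$$
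for some $\xi$ near $z_*$. The same formula holds for $H'$. The small factors thus cancel in (\ref{3.7}). The $z$-derivatives of $H$ and $H'$ are bounded for $|x|\le L$, and $\mu$ is bounded, so (\ref{3.6}) follows.

\step \emph{Large eigenvalues.} Here $i$ and $l$ number the eigenvalues of $U^K(\cdot,y,t)$ in increasing order, and $z_0=0$. Let $r\ge2r_0$ and $B=\{i:r\le z_i<2r\}$. We claim that, uniformly in $x\in\R$,
\begin{equation}
\sum_{i\in B}(|F_i|+|F_i'|)\le Cr,\qquad\sum_{i\in B}(|E_i|+|E_i'|)\le Cr^{1-\varepsilon}\log r. \label{3.8}
\end{equation}
It suffices to treat left derivatives. Let $M_\pm=\mp\phi_\pm'/\phi_\pm$. Integration by parts over the half-line from $x$ to $\pm\infty$ gives
$$|\phi_\pm(x)|^2M_\pm=\int\big(|\phi_\pm'|^2+\tfrac14|\phi_\pm|^2\big)ds-z\int|\phi_\pm|^2U(ds).$$
So $M_\pm>0$ for $z\le0$, while $M_\pm$ and $M_\pm/z$ have non-positive imaginary part for $\mathrm{Im}\,z>0$. It follows that
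$$g_1=\frac{\phi_+\phi_-}W=\frac1{M_++M_-},\qquad g_2=\frac{\phi_+'\phi_-'}{zW}=\frac{-1}{z/M_++z/M_-}$$
map the upper half-plane into itself and are positive for $z<0$. Each of them therefore has a Stieltjes representation \cite{kk}
\begin{equation}
g(z)=\gamma+\sum_{l\ge0}\frac{\rho_l}{z_l-z},\qquad\gamma,\rho_l\ge0. \label{3.9}
\end{equation}
For $l\ge1$, $\rho_l=\psi_l^2$ in the case of $g_1$, and $\rho_l=\psi_l'^2/z_l$ in the case of $g_2$. Moreover,
\begin{equation}
\sum_{i\in B}\rho_i\le3r\,g(-r),\qquad g_1(-r)\le g_1(0)=1,\qquad r\,g_1(-r)g_2(-r)=\frac{M_+M_-}{(M_++M_-)^2}\le\frac14. \label{3.10}
\end{equation}
The first half of (\ref{3.8}) follows by the Cauchy-Schwarz inequality.

For the second half, let $e_i=\psi_i\chi_i$ and $(P,Q)=(\phi_-,\phi_+)$ in the case of $g_1$. In the case of $g_2$, let $e_i=\psi_i'\chi_i'/z_i$ and $(P,Q)=(\phi_-',\phi_+')$. If $\rho_i=0$, then $e_i=0$. Otherwise $e_i=\rho_i(\dot P/P-\dot Q/Q)(z_i)$, and (S1) gives
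$$|e_i|\le\sum_d\frac{\rho_i}{|d-z_i|},$$
where $d$ runs over the zeros of $PQ$, counted with multiplicity.

These zeros are those of $g$, together with the eigenvalues for which $\rho_l=0$, and $g$ increases between its poles. Hence, on either side of $z_i$, the $(s+1)$-th zero is at least as far away as the $s$-th point $z_l$. The zeros other than the nearest one on each side thus contribute at most $\sum_{l\ne i}\rho_i/|z_l-z_i|$.

Let $d$ be the nearest zero on the right. If $d\ge(z_i+z_{i+1})/2$, it contributes at most $2\rho_i/(z_{i+1}-z_i)$. Otherwise, or if $z_i$ is the last eigenvalue, we have $g(d)=0$, and (\ref{3.9}) gives
$$\frac{\rho_i}{d-z_i}\le\gamma+2\sum_{l>i}\frac{\rho_l}{z_l-z_i}.$$
The nearest zero on the left is treated in the same way, and there $\gamma$ can be dropped. Altogether,
\begin{equation}
|e_i|\le\gamma+3\sum_{l\ne i}\frac{\rho_i+\rho_l}{|z_l-z_i|}. \label{3.11}
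\end{equation}

By (\ref{3.3}), $B$ has at most $Cr^{1-\varepsilon}$ elements. Treating the ranges $z_l<r/2$, $r/2\le z_l\le4r$ and $z_l>4r$ separately, we also find
$$\sum_{l\ne i}\frac1{|z_l-z_i|}\le Cr^{-\varepsilon}\log r\quad(i\in B),\qquad
\sum_{i\in B,\,i\ne l}\frac1{|z_l-z_i|}\le\frac{Cr^{1-\varepsilon}\log r}{z_l+r}\quad(l\ge0).$$
Summing (\ref{3.11}) therefore gives $\sum_{i\in B}|e_i|\le Cg(-r)\,r^{1-\varepsilon}\log r$. For $g_1$ this bounds $\sum|E_i|$. The Wronskian relation gives $(E_i')^2=1+4E_i\psi_i'\chi_i'$, so
$$|E_i'|\le1+2|E_i|^{1/2}|\psi_i'\chi_i'|^{1/2}.$$
The Cauchy-Schwarz inequality and the last bound in (\ref{3.10}) now complete the proof of (\ref{3.8}).

\step By (\ref{3.1}) and (\ref{3.8}),
\begin{equation}
\sum_{r\le a_k(\eta)<2r}\big(|R_{k,\eta}|+|R_{k,\eta}'|\big)\le Cr^{-\varepsilon}\log r, \label{3.12}
\end{equation}
which is summable over dyadic $r$. So the series (\ref{3.5}) converges in $\V_0$, with tails that are small uniformly in $K$. Together with (\ref{3.6}), this gives, for some finite $k_1$,
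\begin{equation}
\sup_{|x|\le L}\big(|V_j^K|+|\partial V_j^K|\big)\le w(y,t):=C_L\Big(1+\sum_{(k,\eta),\ k\le k_1}\frac1{|1-tc_k'(\eta)|}\Big). \label{3.13}
\end{equation}
For fixed $t$ we have $|dy|=|1-tc_k'|\,|d\eta|$ on each monotone branch of (\ref{3.2}). The integral of the last sum over $y$ is therefore at most $k_1|I|$. Hence $w\in L^1(\Omega)$.

\subsection{Verification of the hierarchy}

\step Let $K$ be finite. Off $\Gamma$, the family $U^K$ is locally a regular multipeakon family, by (S2). Its roots satisfy $\eta_y=1/(1-tc_k')$ and $\eta_t=c_k\eta_y$. So (\ref{2.16}) gives
\begin{equation}
m_y^K=V_1^K,\qquad m_t^K=V_{n+1}^K. \label{3.14}
\end{equation}
On each line $t=\mathrm{const}$ or $y=\mathrm{const}$ in $\Omega$, the function $m^K$ is continuous by (\ref{3.4}), and it is $C^1$ outside a finite set. On almost every such line its derivative is integrable, by (\ref{3.13}). It is therefore absolutely continuous on almost every line, and (\ref{3.14}) holds in distributions across $\Gamma$.

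If $N=\infty$, let $K\to\infty$. Then $m^K\to m$ boundedly. By section 3.2 and (\ref{3.12}), $V_j^K\to V_j$ off $\Gamma$, with majorant $w$. In all cases, therefore, $m_y=V_1$ and $m_t=V_{n+1}$.

\step Applying (\ref{2.12}) to each term of (\ref{3.5}) gives $J_0V_{j+1}=J_1V_j$ for $j=1,\dots,n$, at every $(y,t)\notin\Gamma$. By (\ref{3.13}), the products $UV_j$ and $\langle V_j'\rangle U$ are locally finite measures on $\R^3$. So these identities hold in distributions on $\R^3$. Finally,
$$U_y=J_0m_y=J_0V_1,\qquad U_t=J_0m_t=J_0V_{n+1}=J_1V_n.$$

\step For $0\le t<T_*$, each $k$ has a single simple root, and our definition reduces to (\ref{2.20}). For $t>T_*$, some function $\eta-tc_k(\eta)$ decreases on an interval. It tends to $\pm\infty$ with $\eta$, so it crosses every level $y$ in some interval at least three times.

Combining these facts with Theorem 1, we obtain the main result.

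\begin{theorem}
Let $n\ge1$ and let $U_0$ be admissible. The measure $U$ of section 3.1 and the fields (\ref{3.5}) have the following properties.
\begin{enumerate}
\item They solve (\ref{2.1}) in distributions on all of $\R^3$, with $J_1$ given by (\ref{2.3}). The map $(y,t)\mapsto U(\cdot,y,t)\in\M$ is vaguely continuous and equals $U_0$ at $t=0$. Off the null set $\Gamma$, the $V_j$ belong to $\V_0$ and obey the locally integrable bound (\ref{3.13}).
\item Any regular solution with initial value $U_0$ coincides with this solution as long as it exists.
\item If $N<\infty$, then $U$ is a regular $N$-peakon solution for $0\le t<T_*$, and $T_*$ is its exact lifespan as a regular solution. For every $t>T_*$ it has at least $N+2$ peaks on some interval of $y$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}

\step The new peakons come from infinity. Take a point of $\Gamma$ whose only multiple root is a double one, and approach it from the side with more roots. By (\ref{2.7}), the limit of the mass exceeds the mass of the vague limit by $2/z_*$. The kernel in (\ref{2.4}) has opposite limits at $s=\pm\infty$, and $m$ is continuous. So exactly $1/z_*$ escapes to each end of the line.

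\step Theorem 1, applied in both directions of time, shows that a solution can be regular for all $t\in\R$ only if every $a_k$ is constant. For $n=1$ and $N<\infty$ this is the case treated in \cite{iv}. The one-peakon case of (\ref{2.18}) with $n=1$ also appears there.

\step In terms of $S=\log(\phi_-/\phi_+)$, (\ref{2.17}) reads $S_t=\lambda^{-n}S_y+AS_x$, and this makes sense for peakons. The variable $X$ of \cite{ep}, which satisfies $X_x=\sqrt U$ and $X_t=V_nX_x$, is formally the limit of $S/\sqrt{2\lambda}$ as $\lambda\to\infty$. Our proofs do not use this limit. Related diagonal systems and their hodograph solutions occur in the universal hierarchy of \cite{ms}.

\step Formula (\ref{2.16}) is a peakon version of the expansion of variations in squared eigenfunctions \cite{cgi}. That escaping mass leaves extra factors in $\Phi_\pm$ and $W$ was shown in \cite{e14}, for spectra contained in a fixed discrete set. In section 3.2 the eigenvalues collide, and the same factor appears in both $\Phi_+$ and $\Phi_-$.

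\section{Conclusions}

The reduction of CHH(2+1) to $n$ coupled CBS equations has been replaced, for positive fields of finite mass, by a reduction to the decoupled linear equations (\ref{2.19}). The transformation needs no additional independent variables, includes peakons and has an inverse. It gives the exact breaking time of multipeakons and, for admissible data, a single-valued weak solution for all time.

Some questions remain open. Uniqueness has been proved only among regular solutions. For $N=\infty$, existence uses (A2), and we have not shown that the weak solution is regular before $T_*$. Fields that change sign or have infinite mass are not covered.

\section*{Appendix}

\step \emph{One peakon becomes three.} Let $U_0=p(y)\delta_0$, where $\delta_q$ is the unit mass at $x=q$ and $p$ is positive, bounded and analytic. Then $a_1=1/p$, $b_1=0$, and (\ref{3.2}) reads $y=\eta-t(-p(\eta)/2)^n$. Where this has one root, $U=p(\eta)\delta_0$. Where it has three simple roots, let $p_1>p_2>p_3$ be the values of $p(\eta)$. Then
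$$U=\alpha\delta_0+\beta(\delta_q+\delta_{-q}),\eqno(A.1)$$
$$\alpha=\frac{p_1p_3}{p_2},\qquad2\beta=p_1+p_2+p_3-\alpha,\qquad e^{-q}=\frac{(p_1-p_2)(p_2-p_3)}{2\beta p_2}.\eqno(A.2)$$

To check this, note that an even measure has $\theta_k=0$, and that the $1/z_k$ are the eigenvalues of the kernel $e^{-|x-s|/2}$ on $L^2(U)$. For (A.1) the odd eigenvalue is $\beta(1-e^{-q})=p_2$. The even block has trace $\alpha+\beta(1+e^{-q})=p_1+p_3$ and determinant $\alpha p_2=p_1p_3$.

As $p_2$ approaches $p_1$ or $p_3$, the distance $q$ tends to infinity. The central mass $\alpha$ then joins the one-peakon solution continuously.

\step \emph{A smooth family.} Let
$$U_0=p(y)\,\mathrm{sech}^2\frac{x-q(y)}2,\eqno(A.3)$$
with $p$ as above and $q$ smooth. The spectral equation is the P\"oschl-Teller equation, and $a_k=k(k+1)/(4p)$, $b_k=q$. So (A2) holds with $\varepsilon=\frac12$, and Theorem 2 gives a global solution. The supremum in (\ref{2.21}) is attained for $k=1$, where $c_1=(-p)^n$.

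\step \emph{General densities.} Suppose that $y\mapsto U_0$ is analytic into $L^1$, that the mass is bounded, and that $|\partial_yU_0|\le CU_0$ locally uniformly in $y$. We show that the gap condition in (\ref{3.1}) alone makes $U_0$ admissible. Variation of constants at $z=a_k$ gives
$$\partial_y\phi_\pm(x)=-a_k\int_{\pm\infty}^x\big(\psi_k(x)\chi_k(s)-\chi_k(x)\psi_k(s)\big)\phi_\pm(s)\,\partial_yU_0(s)\,ds.$$
Inserting this in (\ref{2.13}) and comparing with (\ref{2.14}), we find
$$a_k'=-a_k\int F_k\,\partial_yU_0\,dx,\qquad b_k'=-a_k\int E_k\,\partial_yU_0\,dx.\eqno(A.4)$$
Since $\int F_kU_0\,dx=1$, we have $|a_k'|\le Ca_k$. For $g_1$, the constant in (\ref{3.9}) is $\gamma=1-\sum F_l/a_l$, so $\int\gamma U_0\,dx=0$ by (\ref{2.7}). Integrating (\ref{3.11}) against $U_0$, with $a_0=0$, gives
$$|b_k'|\le Ca_k\sum_{l\ne k}|a_l-a_k|^{-1}\le Ca_k^{1-\varepsilon}\log(2+a_k).$$
Thus (A2) holds with any smaller $\varepsilon$.

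For example, let $U_0$ be positive and analytic on $[0,1]\times\R$, zero elsewhere, and of bounded mass. The classical Sturm-Liouville asymptotics give $\sqrt{a_k}=(k-1)\pi/\int_0^1\sqrt{U_0}\,dx+O(1/k)$, locally uniformly in $y$. This implies the gap condition, so every such density is admissible.

\begin{thebibliography}{99}
\bibitem{ch} R. Camassa and D. D. Holm, Phys. Rev. Lett. {\bf 71} (1993) 1661.
\bibitem{bss} R. Beals, D. H. Sattinger and J. Szmigielski, \emph{Multipeakons and the classical moment problem}, Adv. Math. {\bf 154} (2000) 229.
\bibitem{et} J. Eckhardt and G. Teschl, \emph{On the isospectral problem of the dispersionless Camassa-Holm equation}, Adv. Math. {\bf 235} (2013) 469.
\bibitem{e16} J. Eckhardt, \emph{Unique solvability of a coupling problem for entire functions}, arXiv:1608.07867.
\bibitem{cgp} P. A. Clarkson, P. R. Gordoa and A. Pickering, Inverse Problems {\bf 13} (1997) 1463.
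\bibitem{h} A. N. W. Hone, Appl. Math. Lett. {\bf 13} (2000) 37.
\bibitem{ep} P. G. Est\'evez and J. Prada, \emph{Hodograph transformations for a Camassa-Holm hierarchy in $2+1$ dimensions}, J. Phys. A {\bf 38} (2005) 1287.
\bibitem{es} P. G. Est\'evez and C. Sard\'on, \emph{Miura-reciprocal transformations for non-isospectral Camassa-Holm hierarchies in $2+1$ dimensions}, arXiv:1506.07434.
\bibitem{aes} P. Albares, P. G. Est\'evez and C. Sard\'on, \emph{Reciprocal transformations and their role in the integrability and classification of PDEs}, arXiv:1906.10499.
\bibitem{ep2} P. G. Est\'evez and J. Prada, Theor. Math. Phys. {\bf 144} (2005) 1132.
\bibitem{iv} R. I. Ivanov, \emph{Equations of the Camassa-Holm hierarchy}, arXiv:0908.2261.
\bibitem{xq} B. Xia and Z. Qiao, \emph{An integrable (2+1)-dimensional Camassa-Holm hierarchy with peakon solutions}, arXiv:1407.7398.
\bibitem{cal} F. Calogero, Lett. Nuovo Cimento {\bf 14} (1975) 443.
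\bibitem{bog} O. I. Bogoyavlenskii, \emph{Breaking solitons in $2+1$-dimensional integrable equations}, Russian Math. Surveys {\bf 45}:4 (1990) 1.
\bibitem{e14} J. Eckhardt, \emph{Two inverse spectral problems for a class of singular Krein strings}, Int. Math. Res. Not. {\bf 2014}, no. 13, 3692.
\bibitem{kk} I. S. Kac and M. G. Krein, Amer. Math. Soc. Transl. (2) {\bf 103} (1974) 1.
\bibitem{ms} L. Mart\'{\i}nez Alonso and A. B. Shabat, \emph{Hydrodynamic reductions and solutions of a universal hierarchy}, arXiv:nlin/0312043.
\bibitem{cgi} A. Constantin, V. S. Gerdjikov and R. I. Ivanov, Inverse Problems {\bf 23} (2007) 1565.
\end{thebibliography}

\end{document}
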